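# The three phases of the Pool model by counting visitors to a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Pool model of Cai, Procaccia and Zhang, a disc absorbs random walkers from a planar Poisson cloud of intensity $\lambda$ and gains one unit of area for each. They proved that the disc grows diffusively, up to logarithms, for $\lambda<1$; stays finite but exceeds every sublinear power for $\lambda=1$; and explodes for $\lambda>1$. We give a short proof that only counts the particles visiting a deterministic disc in a deterministic time interval. It gives stronger growth bounds. It also applies to Brownian particles, which proves their conjecture that the critical Brownian model does not explode. In addition, we disprove their conjecture of a deterministic critical speed and give a direct proof of their version of Kurtz's theorem.

## 1. Introduction

### The model

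Let $X$ be the planar walk that starts at $0$, jumps at rate $1$, and has independent $N(0,I_2)$ steps. We also allow $X$ to be standard planar Brownian motion. Particles start at the points of a Poisson process of intensity $\lambda>0$ in $\mathbb R^2$, and their displacements are independent copies of $X$. Write $B(x,r)$ for the closed disc with centre $x$ and radius $r$.

The *pool* is a closed disc centred at the origin. Initially it has area $1$ and all particles are *free*. Whenever a free particle lies in the pool, it is *absorbed* and the area of the pool increases by $1$. This is repeated, at the same instant, until no free particle lies in the pool. As in the proofs of [1], an absorbed particle never becomes free again. It continues along its path with no further effect.

Let $R_t$ be the radius after all absorptions at times up to and including $t$; this is $\mathcal E_t$ in [1]. If there have been infinitely many absorptions, then $R_t=\infty$ and the pool has *exploded*. This covers both an infinite cascade at one instant and an accumulation of finite cascades.

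Almost surely only finitely many particles visit any bounded set in bounded time, by (1) and Lemma 2(a) below. So after each finite cascade the next entrance time is attained and is strictly later, and the process is well defined.

### Previous results

For the jump walk, Cai, Procaccia and Zhang [1, Theorems 2 and 3] give the following almost sure trichotomy, which is their main result.

- If $\lambda>1$, the pool explodes in finite time.
- If $\lambda=1$, it does not explode, and $\limsup_{t\to\infty}R_t/t^\zeta=\infty$ for every $\zeta<1$.
- If $\lambda<1$, then $\sqrt t\,(\log t)^{-(1+\varepsilon)/2}\le R_t\le\sqrt t\,\log t$ for every $\varepsilon>0$ and all large $t$.

For $\lambda\ge1$ their proof rests on a version of Kurtz's theorem [1, Theorem 1], which describes the free particles given the history of the pool and is proved by discretising time. Explosion then follows from repeated trials with supercritical branching processes at stopping times. Non-explosion uses a bound on the entrance rate and a stable limit theorem for critical branching processes. The critical growth bound is proved by contradiction, from the depletion of free particles at times when the pool stalls.

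I know of no other proof. The later paper [2] quotes the explosion theorem and adapts the same discretisation to a different model.

### What is new

**Theorem A.** *For the jump walk and for Brownian motion, the following hold almost surely. The constants $c,C\in(0,\infty)$ depend only on $\lambda$.*

1. *If $\lambda>1$, then $R_t=\infty$ for some finite $t$.*
2. *If $\lambda=1$, then $R_t<\infty$ for all $t$, and $R_t\ge c\,t/\sqrt{\log t}$ for all large $t$.*
3. *If $\lambda<1$, then $c\sqrt t\le R_t\le C\sqrt t$ for all large $t$.*

This contains the trichotomy above. It removes both logarithms for $\lambda<1$, and for $\lambda=1$ it replaces the $\limsup$ by a stronger bound valid at all large times. The Brownian case of part 2 proves the conjecture in Open Problem (2) of [1].

The main contribution is the proof, in Sections 2–4. It uses no conditional law of the cloud, no stopping times and no branching processes. The pool cannot outgrow a disc that has too few visitors, and this gives both upper bounds. The pool absorbs every visitor to a disc that it already covers, and this gives all three lower bounds through a single lemma.

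Sections 5 and 6 are not needed for Theorem A. Section 5 disproves the conjecture in Open Problem (1) of [1] that $R_t/t$ converges to a positive constant when $\lambda=1$. Section 6 proves Kurtz's theorem without discretisation, so that Theorems 1–3 of [1] are all recovered.

### Credit for ideas

Comparison with deterministic barriers was used by Dembo and Tsai [3, Proposition 2.1] for a one-dimensional mass-preserving front, and by Blore, Flynn and Hambly [4] for its Brownian analogue. Lemma 1 is a version for constant barriers. The upper bound for $\lambda<1$ is essentially the counting argument of Kesten and Sidoravicius [5], which [1] also uses. Identity (1) is the classical link between Poisson clouds and the Wiener sausage.

## 2. Visitors to a disc

For $0\le s\le t$, let $N(r,[s,t])$ be the number of particles, free or absorbed, that lie in $B(0,r)$ at some time in $[s,t]$. Its definition does not involve the pool.

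**Lemma 1.** *For every realisation, every $r\ge 0$ and all $0\le s\le t$:*

- **(U)** *If $N(r,[0,t])\le\pi r^2-1$, then $R_t\le r$.*
- **(L)** *If $R_s\ge r$, then $\pi R_t^2\ge 1+N(r,[s,t])$.*

*Proof.* (U) The hypothesis gives $\pi r^2\ge1$, so the pool starts inside $B(0,r)$. Suppose some absorption by time $t$ takes the radius above $r$, and consider the first one. Every particle absorbed so far, including this one, was in $B(0,r)$ when it was absorbed. The new area is therefore at most $1+N(r,[0,t])\le\pi r^2$, a contradiction.

(L) The pool contains $B(0,r)$ throughout $[s,t]$. So either $R_t=\infty$, or every particle counted by $N(r,[s,t])$ has been absorbed by time $t$. ∎

Define the *effective radius* $\rho(r,t)$ by
$$\pi\rho(r,t)^2=\mathbb E\ \mathrm{area}\Big(\bigcup_{u\le t}B(X_u,r)\Big).$$
By the marking theorem, the particle paths form a Poisson process. The path $x+X$ visits $B(0,r)$ during $[s,s+t]$ exactly when $-x\in\bigcup_{s\le u\le s+t}B(X_u,r)$. Integrate over $x$, and use the translation invariance of area and the stationarity of the increments of $X$. This gives
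$$N(r,[s,s+t])\ \text{ is Poisson with mean }\ \lambda\pi\rho(r,t)^2,\quad\text{for every }s\ge0. \tag{1}$$

**Lemma 2.**

- **(a)** $r\le\rho(r,t)\le r+3\sqrt t$ *for all* $r,t\ge0$.
- **(b)** $\rho(r,2a^2)\ge r+a/15$ *for* $1\le a\le r$.
- **(c)** $\rho(r,4n^3r^2)\ge r\sqrt{n/2}$ *for* $r\ge1/2$ *and integers* $n\ge1$.

*Proof.* (a) The union contains $B(0,r)$ and lies in $B(0,r+M)$, where $M=\sup_{u\le t}|X_u|$. Doob's inequality gives $\mathbb EM^2\le4\mathbb E|X_t|^2=8t$. Hence $\rho(r,t)\le\|r+M\|_2\le r+3\sqrt t$.

For (b) and (c) we use
$$\mathbb P(|X_t|\le a)\le a^2/t\qquad(a\ge1,\ t>0). \tag{2}$$
The $N(0,vI_2)$ density is at most $1/(2\pi v)$, which proves (2) for Brownian motion. For the walk, let $J$ be the number of jumps by time $t$. Given $J$, the probability is at most $a^2/(J+1)$. This follows from the density bound if $J\ge1$, and from $a\ge1$ if $J=0$. Finally, $\mathbb E[1/(J+1)]=(1-e^{-t})/t$.

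(b) Put $z=X_{2a^2}$. By (2), $|z|>a$ with probability at least $1/2$. On this event, take any line parallel to $z$ within distance $r/2$ of the origin. It meets $B(0,r)$ in a chord of length at least $r\ge a$, and it meets $B(z,r)$ in the same chord shifted by $z$. So it meets $B(z,r)\setminus B(0,r)$ in length at least $a$. Integrating over these lines shows that $B(z,r)\setminus B(0,r)$ has area at least $ra$. Therefore
$$\pi\rho(r,2a^2)^2\ge\pi r^2+ra/2\ge\pi(r+a/15)^2,$$
where the last step uses $a\le r$ and $31\pi/225<1/2$.

(c) Consider the $n$ discs $B(X_u,r)$ with $u=4n^2r^2j$ and $j=0,\dots,n-1$. By (2) with $a=2r$, any two of them meet with probability at most $1/n^2$. So with probability at least $1/2$ they are pairwise disjoint, and then they cover area $n\pi r^2$. ∎

We use the Chernoff bound in the following form. Let $Z$ be Poisson with mean $m>0$, and let $b>0$. Then
$$\mathbb P(Z\ge b)\le e^{-(\sqrt b-\sqrt m)^2}\ \text{ if }b\ge m,\qquad \mathbb P(Z\le b)\le e^{-(\sqrt b-\sqrt m)^2}\ \text{ if }b\le m. \tag{3}$$
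Indeed, with $u=\sqrt{b/m}$, each probability is at most $\mathbb E u^{Z-b}=e^{m(u-1)-b\log u}$, and $\log u\ge1-1/u$.

## 3. The upper bounds

**No explosion for $\lambda=1$.** The idea is that motion adds only $O(k)$ expected visitors to a disc of radius $k$, and this is the order of the Poisson fluctuations.

Fix $t$. For integers $k\ge1$ put
$$N_k=N(k,[0,t]),\qquad Z_k=\frac{N_k-\pi k^2}{k}.$$
By (1) and Lemma 2(a), $N_k$ is Poisson with mean $\pi k^2+O(k)$. The central limit theorem gives $\liminf_k\mathbb P(Z_k\le-2)>0$. Hence the event $\{\liminf_k Z_k\le-2\}$ has positive probability.

The increments $N_{k+1}-N_k$ count points of a Poisson process in disjoint sets of paths, so they are independent. The event above is a tail event for them, so it has probability $1$ by Kolmogorov's zero–one law.

Thus almost surely $N_k\le\pi k^2-1$ for some $k$, and (U) gives $R_t\le k$. Applying this to every integer $t$ proves non-explosion. ∎

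**The upper bound for $\lambda<1$.** Choose $K>0$ with $K>\sqrt\lambda\,(K+3)$. By (1) and Lemma 2(a), $N(K\sqrt n,[0,n])$ has mean at most $\lambda\pi(K+3)^2n$. By (U) and (3), there is $\delta>0$ such that for all large integers $n$,
$$\mathbb P(R_n>K\sqrt n)\le\mathbb P\big(N(K\sqrt n,[0,n])\ge\pi K^2n-1\big)\le e^{-\delta n}.$$
The Borel–Cantelli lemma and the monotonicity of $R$ give $R_t\le2K\sqrt t$ for all large $t$, almost surely. ∎

## 4. The lower bounds

**Lemma 3.** *Let $0\le r_1\le r_2\le\cdots$ and $s_1,s_2,\ldots\ge0$ be deterministic, and put $t_k=s_1+\dots+s_{k-1}$. Suppose that*
$$\sqrt\lambda\,\rho(r_k,s_k)\ge r_{k+1}+\sqrt{\log k}\qquad\text{for all large }k. \tag{4}$$
*Then almost surely there is a finite $T$ such that $R_{T+t_k}\ge r_k$ for all $k$.*

*Proof.* First, $R_T\to\infty$ in probability as $T\to\infty$. Indeed, $R_0\ge\pi^{-1/2}>1/2$, so (L) gives $\pi R_T^2\ge N(1/2,[0,T])$. The right side is Poisson, and its mean tends to infinity by Lemma 2(c).

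Fix a deterministic time $T$, and an index $j$ such that (4) holds for all $k\ge j$. Define
$$G_k=\big\{N(r_k,[T+t_k,\,T+t_{k+1}])\ge\pi r_{k+1}^2\big\}.$$
By (1), (3) and (4), $\mathbb P(G_k^c)\le k^{-\pi}$ for $k\ge j$. By (L), on $G_k$ the inequality $R_{T+t_k}\ge r_k$ implies $R_{T+t_{k+1}}\ge r_{k+1}$.

Suppose that $R_T\ge r_j$ and that $G_k$ occurs for every $k\ge j$. Then $R_{T+t_k}\ge r_k$ holds for $k\le j$ by monotonicity, and for $k>j$ by induction. So the conclusion of the lemma fails with probability at most
$$\mathbb P(R_T<r_j)+\sum_{k\ge j}k^{-\pi}.$$
Let $T\to\infty$, and then $j\to\infty$. ∎

The three lower bounds come from three choices of $(r_k,s_k)$.

**Explosion for $\lambda>1$.** Take
$$r_k=k,\qquad s_k=0.$$
Since $\rho(k,0)=k$, condition (4) reads $\sqrt\lambda\,k\ge k+1+\sqrt{\log k}$, which holds for large $k$. Lemma 3 gives a finite $T$ with $R_T\ge k$ for all $k$. That is, $R_T=\infty$. ∎

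**The lower bound for $\lambda=1$.** Take
$$r_k=k\sqrt{\log k},\qquad s_k=2\cdot45^2\log k.$$
For large $k$ we have $r_{k+1}-r_k\le2\sqrt{\log k}$, while Lemma 2(b) with $a=45\sqrt{\log k}$ gives $\rho(r_k,s_k)\ge r_k+3\sqrt{\log k}$. So (4) holds.

For large $t$, choose $k$ with $T+t_k\le t<T+t_{k+1}$. Then $t\le Ck\log k$ for an absolute constant $C\ge1$. Since $t/\sqrt{\log t}$ is eventually increasing,
$$t/\sqrt{\log t}\le Ck\sqrt{\log k}=Cr_k\le CR_t.\qquad∎$$

**The lower bound for $\lambda<1$.** Put $n=\lceil18/\lambda\rceil$ and take
$$r_k=2^k,\qquad s_k=4n^3r_k^2.$$
Lemma 2(c) gives $\sqrt\lambda\,\rho(r_k,s_k)\ge3\cdot2^k$, so (4) holds.

For large $t$, choose $k$ with $T+t_k\le t<T+t_{k+1}$. Since $t_{k+1}\le\frac{16}3n^3r_k^2$, we get $t\le6n^3r_k^2\le6n^3R_t^2$. ∎

This completes the proof of Theorem A.

## 5. The critical pool has no deterministic speed

The pool cannot rest at a radius whose disc currently holds more particles than its area. The same mechanism produces the macroscopic jumps found in one dimension in [3].

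**Theorem B.** *Let $\lambda=1$, with either particle motion. There is $p>0$ such that for every deterministic function $a(t)\to\infty$,*
$$\liminf_{t\to\infty}\ \mathbb P\Big(R_t/a(t)\notin[1/\sqrt2,\sqrt2]\Big)\ge p.$$
*In particular, $R_t/t$ does not converge to a constant $\xi\in(0,\infty)$, even in probability.*

*Proof.* Let $\Pi_t(u)$ be the number of particles, free or absorbed, that lie at time $t$ in the centred disc of area $u$. For fixed $t$, this is a rate-one Poisson process in $u$. By (L) with $s=t$ and $r=R_t<\infty$,
$$\Pi_t(\pi R_t^2)<\pi R_t^2.$$
Put $v=\pi a(t)^2/2$. If $\Pi_t(u)\ge u$ for all $u\in[v,4v]$, then $\pi R_t^2\notin[v,4v]$, which is the event in the theorem.

By Donsker's theorem, $(\Pi_t(vx)-vx)/\sqrt v$ converges in law, as a process in $x\in[0,4]$, to a one-dimensional Brownian motion $W$. So we may take $p=\mathbb P(\min_{1\le x\le4}W_x>0)>0$. For the last assertion, take $a(t)=\xi t$. ∎

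## 6. Kurtz's theorem

The following is [1, Theorem 1], together with its Brownian version from the appendix of [1]. The principle is attributed to Kurtz in [5].

**Theorem C.** *Fix $t>0$. Given $(R_s)_{s\le t}$, the positions at time $t$ of the free particles form a Poisson process with intensity*
$$\lambda\,\mathbb P\big(|x+X_s|>R_{t-s}\text{ for all }s\le t\big)\,dx,$$
*where the probability is over $X$ only.*

We follow the Mecke-equation approach to Poisson stopping sets; see [7] for general results. We use the mapping theorem and the multivariate Mecke equation [6, Theorems 5.1 and 4.4]. The latter says the following. If $\eta$ is a Poisson process with diffuse $\sigma$-finite intensity $\nu$, and $h\ge0$ is measurable, then
$$\mathbb E\sum_{\psi\subset\eta\text{ finite}}h(\psi,\eta\setminus\psi)=\int\mathbb E\,h(\psi,\eta)\,\Lambda(d\psi). \tag{5}$$
Here $\Lambda=\sum_{n\ge0}\nu^{\otimes n}/n!$, viewed as a measure on finite sets.

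*Proof.* On $\{R_t=\infty\}$ there are no free particles and the stated intensity is zero. So we work on $\{R_t<\infty\}$.

Let $\eta$ be the Poisson process of particle paths on $[0,t]$, let $\nu$ be its intensity, and write $R=(R_s)_{s\le t}$. For a finite set $\psi$ of paths, let $R^\psi$ be the history of the pool built from $\psi$ alone. For a finite-valued history $f$, let
$$H(f)=\{w:\ |w_s|\le f(s)\text{ for some }s\le t\}.$$

A pool with history $f$ absorbs exactly the particles in $H(f)$. Adding or deleting particles outside $H(f)$ changes none of its absorptions. Consequently, a finite set $\psi\subset\eta$ is the set of particles absorbed by time $t$ if and only if
$$\psi\subset H(R^\psi)\quad\text{and}\quad(\eta\setminus\psi)\cap H(R^\psi)=\varnothing,$$
and in that case $R=R^\psi$.

Let $F,G\ge0$ be measurable, and put $g(f)=\mathbb E\,G(\eta\setminus H(f))$ for deterministic $f$. Sum over the possible absorbed sets $\psi$ and apply (5). The restrictions of $\eta$ to a deterministic set and to its complement are independent, so
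$$\mathbb E\big[F(R)\,G(\eta\setminus H(R));\,R_t<\infty\big]=\int F(R^\psi)\,g(R^\psi)\,\mathbf 1\{\psi\subset H(R^\psi)\}\,e^{-\nu(H(R^\psi))}\,\Lambda(d\psi).$$
The right side is unchanged when $(F,G)$ is replaced by $(Fg,1)$. It therefore equals $\mathbb E[F(R)g(R);R_t<\infty]$. This says that, given $R=f$, the free paths form a Poisson process with intensity $\nu$ restricted to $H(f)^c$.

By the mapping theorem, their positions at time $t$ form a Poisson process. Substituting $x=y+X_t$, its mean number of points in a Borel set $A$ is
$$\lambda\int\mathbb P\big(y+X_t\in A,\ |y+X_s|>f(s)\ \forall s\le t\big)\,dy=\lambda\int_A\mathbb P\big(|x+X_{t-s}-X_t|>f(t-s)\ \forall s\le t\big)\,dx.$$
The right-continuous version of $(X_{t-s}-X_t)_{s\le t}$ has the law of $(X_s)_{s\le t}$. Passing to this version almost surely does not change the last event, because $f$ is a step function and $X$ almost surely does not jump at $t$ or at a jump time of $f$. This gives the stated intensity. ∎
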